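# Real non-integrability of minimum-time spaceflight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orieux, Caillau, Combot and Féjoz proved that the planar minimum-time Kepler problem is not Liouville integrable by functions meromorphic on its complexified phase space. They asked whether the same holds for real first integrals. We answer this in the analytic category and determine all the integrals: in the plane and in space, every real-analytic first integral is functionally dependent on the Hamiltonian and the integrals of rotational symmetry. The obstruction is local, being present in every neighbourhood of every switching point. We also prove non-integrability for any finite system of attracting bodies in analytic motion, at any thrust. This includes the restricted three-body problem for every mass ratio.

## 1. Introduction

A spacecraft moves in $\mathbb R^d$, $d=2$ or $3$, in the field of $N\ge1$ point masses $m_j>0$:
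$$\ddot q=g(t,q)+a(t)u,\qquad |u|\le 1,\qquad g(t,q)=-\sum_{j=1}^N m_j\frac{q-c_j(t)}{|q-c_j(t)|^3}.$$
The positions $c_j(t)$ are distinct. They and the maximal acceleration $a(t)>0$ are real-analytic on an interval. The *Kepler problem* is the case $N=1$, $c_1=0$, with $a$ constant. The general model also covers fixed centres, the circular and elliptic restricted problems, and a spacecraft of decreasing mass.

Let $p$ be the costate of $v=\dot q$, and $-b$ that of $q$. By the maximum principle, minimum-time extremals are governed by the Hamiltonian $H=-b\cdot v+p\cdot g+a|p|$:
$$\dot q=v,\qquad \dot v=g+a\frac p{|p|},\qquad \dot p=b,\qquad \dot b=(\partial_qg)\,p. \tag{1}$$
We write $z=(q,v,p,b)$, and $X_f=(-f_b,f_p,-f_v,f_q)$ for the Hamiltonian field of $f$. In the extended phase space $\{(t,z):q\ne c_j(t)\}$, the system is analytic off the *switching set* $\Sigma=\{p=0\}$. Liouville integrability requires $2d$ independent integrals. The Kepler problem has the integrals $H$ and $J=b\wedge q+v\wedge p$.

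### Previous results

The best result I know on the integrability of (1) is that of Orieux, Caillau, Combot and Féjoz [1]. Using Morales–Ramis theory, they show that the planar Kepler case does not have four independent commuting integrals meromorphic on the complexified phase space. This does not exclude one additional integral. As they point out, it also does not exclude real integrals that fail to extend to the complex domain, and they leave that question open.

The flow near $\Sigma$, including its logarithmic singularity, is studied in [2, 3, 4]. Noether integrals for the energy cost are studied in [5]. For non-integrability of the *uncontrolled* restricted three-body problem, see [6].

### New results

First integrals may depend on time. They are *independent* if their differentials in $z$ are linearly independent at some point. A function is *real-meromorphic* if it is locally a quotient of real-analytic functions.

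**Theorem 1.** *Let $U$ be any connected open subset of the extended phase space that meets $\Sigma$. Let $F_1,\dots,F_k$ be independent real-analytic first integrals of (1) on $U\setminus\Sigma$.*

*(a) If $d=2$, then $k\le2$, and $k\le1$ when $N\ge2$. The same holds for real-meromorphic integrals.*

*(b) If $d=3$, then $k\le4$. If $U$ is the whole extended phase space, then $k\le2$ when $N\ge2$, and $k\le1$ when the bodies are not always collinear.*

Nothing is assumed about the behaviour of the $F_i$ near $\Sigma$, their Poisson brackets, or their dependence on parameters.

**Corollary 2.** *None of the systems (1) is real-analytically Liouville integrable on such a set $U\setminus\Sigma$. Moreover, for every constant $a>0$, each real-analytic first integral there is functionally dependent on:*

- *$H$ and $J$, in the planar and spatial Kepler problems;*
- *$H-J$, in the planar circular restricted three-body problem with unit angular velocity and any positive masses;*
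- *$H$, in the planar problem of $N\ge2$ fixed centres.*

Indeed, the listed integrals attain the bounds. Taking real and imaginary parts shows that Theorem 1(a) contains the theorem of [1]. The result applies over any open set of states, for instance an arbitrarily small neighbourhood of the geostationary orbit.

The set $U$ must meet $\Sigma$, since elsewhere the flow-box theorem provides local integrals. Switching alone is not the obstruction: if $g$ is linear in $q$, the initial values of $(p,b)$ are $2d$ commuting analytic integrals. We make no claim about $C^\infty$ integrals. For the spatial circular restricted problem our global bound is two, while only one integral is known.

### Method

An extremal passing at distance $\rho$ from $\Sigma$ has two nearby branch points in complex time. Continuation around both defines a near-identity map $M$. We show that every *real* integral is $M$-invariant and holomorphic at $\rho=0$ (§2). A Hartogs argument then forces it to extend far into the complex domain (§3). There we reach a singularity of $M$ from both sides, and obtain two more maps preserving the integral (§4). The three maps give the bounds (§5).

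The argument of §4 borrows ideas from Écalle–Voronin theory [7] and Picard–Lefschetz theory, but uses no results from them.

## 2. Real integrals are invariant under a complex holonomy

For complex vectors, $u^2=u\cdot u$ is the bilinear square. The *holonomy* along a path in complex time is the map from initial to final values of solutions.

Fix a time, call it $0$, and choose the unit of length so that $a(0)=1$. A *base point* is a real point $\xi_0=(q,v,P,b)$ with $P\wedge b\ne0$ and $(0,q,v,0,b)\in U$. Put
$$t=\rho\tau,\qquad p=\rho P,\qquad w=\rho v,\qquad \varepsilon=\rho^2 .$$
We use both $\xi=(q,v,P,b)$ and $x=(q,w,P,b)$ as coordinates. The change $z\mapsto x$ is symplectic and gives
$$q'=w,\quad w'=\varepsilon g(\rho\tau,q)+\varepsilon a(\rho\tau)\frac{P}{\sqrt{P^2}},\quad P'=b,\quad b'=\varepsilon(\partial_qg)P. \tag{2}$$
This system is also holomorphic in $\rho$ in the coordinates $\xi$. In (2) we sometimes treat $\rho$ and $\varepsilon$ as independent parameters.

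For $\varepsilon=0$ the $P$-component of the solution is
$$P_\tau:=P+\tau b=\beta\big((\tau-\tau_0)e_1+\Delta e_2\big). \tag{3}$$
Here $e_1,e_2$ are orthonormal, and $\beta,\Delta>0$ at real points. The polynomial $Q_0=P_\tau^2$ has simple zeros $\tau_\pm=\tau_0\pm i\Delta$.

For small $\rho$, let $L_\pm$ be the holonomy along the lasso that follows $[0,\tau_\pm]$ and encircles $\tau_\pm$. It reverses the sign of $\sqrt{P^2}$. Taking $\sqrt{P^2}$ as the independent variable makes (2) holomorphic near a simple zero of $P^2$, so the orientation of the lasso is immaterial. Hence
$$M=L_-^{-1}\circ L_+$$
is the holonomy along the loop $\gamma$ formed by the two lassos. This loop is homotopic to a large counterclockwise circle joined to $0$ along the positive axis. The map $M$ is symplectic, and $M=\mathrm{id}+O(\rho)$ in the coordinates $\xi$.

**Proposition 3.** *Let $F$ be a real-analytic first integral on $U\setminus\Sigma$. The function $F(0,q,v,\rho P,b)$, defined for real $\xi$ and $\rho>0$, extends holomorphically to a neighbourhood of $(\xi_0,0)$. The extension is $M$-invariant.*

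*Proof.* Fix $R>2|\tau_\pm|$ and a small $t_1>0$. Take complex $\xi$ near $\xi_0$, and small $\rho$ on the logarithmic cover with $|\arg\rho|<3\pi$. Consider the path in the $t$-plane that goes straight from $0$ to $R\rho$, along a circular arc through the angle $-\arg\rho$, and then straight to $t_1$. Consider also its negative, which ends at $-t_1$. Solve (1) along both paths from $(q,v,\rho P,b)$, starting with $\sqrt{p^2}=\rho\sqrt{P^2}$.

On these paths $|(\rho P+tb)^2|\ge c(|\rho|+|t|)^2$. While $q$ stays near its initial value, the linear equation for $p$ gives
$$p=\rho P+tb+O\big((|\rho|+|t|)^3\big).$$
So the control stays bounded and both solutions exist. Their endpoints $\Phi_\pm(\xi,\rho)$ are holomorphic.

As $(\xi,\rho)\to(\xi_0,0)$, the endpoints tend to real points $z_\pm$ with $(\pm t_1,z_\pm)\in U\setminus\Sigma$. Indeed, by Arzelà–Ascoli, subsequences converge to solutions on $0<\pm t\le t_1$ that issue from the switching point with $\sqrt{p^2}\sim|tb|$. Such a solution is unique by Gronwall's lemma, because the control is a Lipschitz function of $p(t)/t=t^{-1}\int_0^tb$. In particular it is real.

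Thus the two functions $F(\pm t_1,\Phi_\pm(\xi,\rho))$ are bounded and holomorphic. For real $\xi$ and $\arg\rho=0$, both equal $F(0,q,v,\rho P,b)$. They therefore coincide, and we call their common value $\hat F$.

Now let $\arg\rho=\pi$. Each of our paths is homotopic to a lasso followed by a real segment, and they use different lassos. After either lasso, $\sqrt{p^2}$ is on its positive branch. Hence
$$\hat F=f\circ L_+=f\circ L_-,$$
where $f$ is the extension of $F(0,\cdot)$ constructed above for the base point $(q,v,-P,b)$ and the parameter $|\rho|$. So $\hat F\circ M=\hat F$ on this ray, and hence for all $\rho$.

Finally, the definition of the path gives $\Phi_+(\xi,e^{2\pi i}\rho)=\Phi_+(M^{-1}\xi,\rho)$. So $\hat F$ is single-valued in $\rho$. Being bounded, it extends to $\rho=0$. ∎

**The meromorphic case, $d=2$.** Keep the times $\pm t_1$ fixed and vary the switching point $(t,q,v,b)$. The points $z_\pm$ depend continuously and injectively on these seven parameters. The indeterminacy sets of $F(\pm t_1,\cdot)$ have dimension at most six. So for an open dense set of switching points, neither $z_+$ nor $z_-$ is a point of indeterminacy. After replacing $F$ by a suitable $1/(F-c)$, it is analytic at both, and the proof applies. In this case we use only such switching points.

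From now on $F$ also denotes the extension $\hat F$, in whichever coordinates are in use.

## 3. Extension along the orbits of $M$

Call (2) without its thrust term the *coasting system*. Let $\mathcal P(\tau,x)$ be the $P$-component of its solution with initial value $x$, and put $Q=\mathcal P^2$. Variation of constants turns (2) into
$$\frac{dx}{d\tau}=\varepsilon\,a(\rho\tau)\,X_{\sqrt Q}. \tag{4}$$
The coasting system has trivial holonomy along $\gamma$, so
$$M=\mathrm{id}+\varepsilon X_I+O(\varepsilon^2),\qquad I=\oint_\gamma a(\rho\tau)\sqrt{Q_0}\,d\tau. \tag{5}$$
Since $I$ depends only on $P,b,\rho$, its flow is $\phi^s=\mathrm{id}+sX_I$. At $\rho=0$, residues at infinity give $I=\pi i\beta\Delta^2$ and
$$(q+\tau w)\circ\phi^s=q+\tau w+\pi is\big(\Delta^2e_1+2\Delta(\tau-\tau_0)e_2\big). \tag{6}$$

Let $\Pi$ be the complex hyperplane through $\xi_0$ on which $v\cdot e_2(\xi_0)$ is constant. For $\chi=(q,v,P,b)\in\Pi$, put $x=\phi^s(q,\rho v,P,b)$. For $\rho\ne0$ this defines coordinates $(s,\chi)$, and recovering them from $x$ costs one division by $\rho$.

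Write $\Lambda_\rho(s)$ for the point with $\chi=\xi_0$. A *tube* over a set of values of $s$ is a domain $|\chi-\xi_0|<c$, $|\rho|<c$ over a neighbourhood of that set. In the coordinates $x$ it contains balls of radius $c'|\rho|$ about the points $\Lambda_\rho(s)$.

The *collision times* are the zeros in $\tau$ of
$$\Theta_j(s,\tau)=(q+\tau w-c_j(0))^2\quad\text{evaluated at }x=\Lambda_0(s).$$
There are none at $s=0$. Call a path from $0$ in the $s$-plane *regular* if $\gamma$ can be deformed along it, with its origin fixed, avoiding $\tau_\pm$ and all collision times. Along such a path $M$ continues holomorphically and (5) persists. Thus $M$ has the holomorphic expression
$$M(s,\chi)=(s+\rho^2,\chi)+O(\rho^3). \tag{7}$$

**Lemma 4.** *$F$ continues holomorphically in $(s,\chi,\rho)$ to a tube over any regular path, and remains $M$-invariant.*

*Proof. Near $s=0$.* By Proposition 3, $F$ is holomorphic in $(s/\rho,\chi,\rho)$. So
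$$F=\sum_{j\ge0,\ j+n\ge0}F_{jn}(\chi)s^j\rho^n,\qquad |F_{jn}|\le C^{1+2j+n}.$$
Suppose terms with $n<0$ occur. Let $F^-$ be the sum of those among them of least total degree $D=j+n$. By (7), the part of $(F\circ M-F)/\rho^2$ that has total degree $D-1$ and negative powers of $\rho$ is $\partial_sF^-$. This is nonzero, contradicting invariance. So only $n\ge0$ occurs, and the series converges near $s=\rho=0$.

*Propagation.* Translate $s$. Suppose that (7) holds in a tube over $|s|\le R$, and that $F$ is holomorphic for $|s|,|\chi-\xi_0|,|\varepsilon|<r$, with $r<R/2$ small. We extend $F$ over $|s|<R/4$. Since $R$ can be chosen uniformly along a regular path, this suffices.

For large $n$, (7) shows that $F\circ M^{-n}$ is holomorphic on
$$|s|<R/2,\qquad |s-n\varepsilon|<r/2,\qquad |\chi-\xi_0|<r/2,$$
because the accumulated error there is $O(n|\rho|^3)=O(n^{-1/2})$. It agrees with $F$ near $s=\rho=0$.

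Write $F=F^{(0)}+\rho F^{(1)}$, with $F^{(0)},F^{(1)}$ functions of $(s,\varepsilon,\chi)$. Their Taylor series in the variables $(s,s-n\varepsilon)$ converge on the bidiscs of radii $(R/2,r/2)$ and $(r,(n-1)r)$. The domain of convergence of a power series is logarithmically convex [8, §2.4]. So for $0<\vartheta<1$ they converge on the bidisc of radii
$$(R/2)^{1-\vartheta}r^\vartheta,\qquad (r/2)^{1-\vartheta}((n-1)r)^\vartheta .$$
Choose $\vartheta$ so that the first radius exceeds $R/4$, and then $n$ so that the second exceeds $R$. This bidisc contains $\{|s|\le R/4,\ \varepsilon=0\}$. Invariance persists by the identity theorem. ∎

Now let $F_1,\dots,F_k$ be independent. The set $U\setminus\Sigma$ is connected and the flow preserves independence, so they are independent on a dense subset of every time slice.

Let $E(s,\chi,\rho)$ be the span of the $X_{F_i}$ in the coordinates $x$. After multiplication by a suitable power of $\rho$, the wedge product of the $X_{F_i}$ is holomorphic and not identically zero on $\rho=0$. Moving $\xi_0$ arbitrarily little among the real points of $\Pi$, we may assume that it is nonzero at $(0,\xi_0,0)$. Call such base points *generic*. Then
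$$E_0=E(0,\xi_0,0)$$
is a $k$-dimensional space of tangent vectors at $\Lambda_0(0)$, spanned by real vectors. We shall bound its dimension.

**Lemma 5.** *Let $s_0$ be the end of a regular path. Suppose that, as $\rho\to0$ along a ray, there are holomorphic maps*
$$\Psi=\mathrm{id}+\varepsilon^\nu(X_f+o(1)),\qquad \nu\ge1,$$
*on a fixed neighbourhood of $\Lambda_0(s_0)$, which preserve all the $F_i$ in a tube. Then, at $\rho=0$, the differential of $f\circ\phi^s$ vanishes on $E_0$ for all $s$ near $s_0$.*

*Proof.* Put $\hat E=(d\phi^s)^{-1}E$. Since $dM$ preserves $E$, (5) gives $\hat E\circ M=(\mathrm{id}+O(\rho^3))\hat E$. By (7), $\partial_s\hat E=0$ on $\rho=0$. Thus $E(s,\xi_0,0)=d\phi^sE_0$, outside the discrete set of $s$ where the normalized wedge product vanishes.

Fix $s$ outside this set, and a vector $\theta\in E_0$. There is a combination $G=\sum\lambda_i(\rho)F_i$, with meromorphic coefficients, such that $X_G(x)\to d\phi^s\theta$ at $x=\Lambda_\rho(s)$. In a smaller tube, $|G|\le|\rho|^{-m}$ for some $m$.

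We interpolate the orbit of $x$, as in [9]. Put $D_0=\mathrm{id}$ and $D_{j+1}=D_j\circ\Psi-D_j$. Cauchy's estimates give $D_j=O(\varepsilon^{\nu j})$. The polynomial curve $c(t)=\sum_{j\le n}\binom tjD_j(x)$ satisfies
$$c(j)=\Psi^j(x)\quad(0\le j\le n),\qquad c'(0)=\varepsilon^\nu(X_f+o(1)).$$
It stays in the tube for $|t|\le R$, where $R$ is a small constant times $|\rho|/|\varepsilon|^\nu$.

The function $G\circ c-G(x)$ vanishes at $0,1,\dots,n$. By the maximum principle its derivative at $0$ is $O(|\rho|^{-m}R^{-n-1})$. For $n>m+1$ this yields $dG_x(X_f+o(1))\to0$. Since $dG_x$ is bounded, $df(d\phi^s\theta)=0$. The excluded values of $s$ follow by continuity. ∎

## 4. Two more invariances

Call body $j$ *accessible* from $\xi_0$ if there are $s_*\in\mathbb C$ and $\tau_*\in\{\tau_+,\tau_-\}$ such that:

- **(A1)** On $[0,s_*]\times([0,\tau_+]\cup[0,\tau_-])$, the only zero of any of $\Theta_1,\dots,\Theta_N$ is a zero of $\Theta_j$ at $(s_*,\tau_*)$.
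- **(A2)** At this point $\partial_s\Theta_j\ne0$ and $\partial_\tau\Theta_j\ne0$.
- **(A3)** At this point $r\cdot P_\tau\ne0$, where $r=q+\tau w-c_j(0)$.

So at $x_*=\Lambda_0(s_*)$ a collision time $\tau_1$ meets the branch point $\tau_*$. We regard both as functions of $x$ near $x_*$.

**Proposition 6.** *If body $j$ is accessible, there is $s_0$ near $s_*$ at which the hypothesis of Lemma 5 holds for nonzero constant multiples of each of*
$$I_1=\int_{\tau_1}^{\tau_*}\sqrt{Q_0}\,d\tau,\qquad I_2=\frac{(r\cdot P_\tau)^4}{(r\cdot w)^5\,Q_0^{3/2}}\bigg|_{\tau=\tau_1}.$$

The proof takes five steps.

### Step 1. Local form of the equation

For the coasting system, write $r=q-c_j(\rho\tau)$, $R=\sqrt{r^2}$ and $\mu=\varepsilon m_j$. Then $r''=-\mu r/R^3+f$, where $f(\tau,r)$ is holomorphic near the collision and vanishes for $\rho=\varepsilon=0$. We use the Sperling–Burdet regularization [10]. Put
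$$\mathcal E=\tfrac12r'^2-\mu/R,\qquad A=r'^2r-(r\cdot r')r'-\mu r/R,$$
and in this paragraph let a dot denote $R\,d/d\tau$. Then $\dot\tau=R$ and
$$\ddot r=2\mathcal Er-A+R^2f,\qquad \ddot R=2\mathcal ER+\mu+R\,r\cdot f,$$
$$\dot{\mathcal E}=\dot r\cdot f,\qquad \dot A=2(\dot r\cdot f)r-(r\cdot f)\dot r-(r\cdot\dot r)f .$$
These equations are holomorphic at $R=0$, where $\dot R\ne0$ by (A2). So the collision time $\tau_1$ is holomorphic in $(x,\rho,\varepsilon)$. The coasting position is holomorphic in these variables and in $y$, where
$$\tau=\tau_1+(\omega y)^2 .$$
The constant $\omega\ne0$ is chosen below.

The coasting position differs from $q+\tau w$ by $\varepsilon$ times a holomorphic function. At $\rho=\varepsilon=0$, integrating the force twice shows that the term of this function linear in $y$ is $4m_j(2r\cdot w)^{-3/2}\,\omega y\,r$.

The equation for $\mathcal P$ is the variational equation for the position. So $\mathcal P$ is obtained from the position by applying $P\cdot\partial_q+b\cdot\partial_w$ at fixed $\tau$. At $\rho=\varepsilon=0$ this operator sends $\tau_1$ to $-r\cdot P_\tau/(r\cdot w)$. Therefore
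$$\mathcal P=P_\tau+\frac{\varepsilon\,\mathcal U}{\omega y},\qquad \mathcal U\big|_{y=\rho=\varepsilon=0}=\frac{m_j\,(r\cdot P_\tau)}{\sqrt2\,(r\cdot w)^{5/2}}\;r, \tag{8}$$
with $\mathcal U$ holomorphic.

By (A2) and (A3), the three numbers
$$A_1=Q_0'(\tau_*),\qquad A_2=2P_\tau\cdot\mathcal U,\qquad A_3=X_I\big(Q_0(\tau_1)\big),$$
evaluated at $x_*$ and $y=\rho=\varepsilon=0$, are nonzero. Put $\omega=-iA_2/A_3$ and $A_0=-A_1\omega^2$. Restrict $\rho$ to a ray on which $\varepsilon=ihA_0/A_3$ with $h>0$. Put
$$W=Q/A_0,\qquad \sigma=Q_0(\tau_1)/A_0,\qquad \delta=|x-x_*|+|\rho|.$$
Then $\varepsilon X_I\sigma=ih(1+O(\delta))$, and
$$W=\sigma-y^2\big(1+O(\delta+|y|^2)\big)-\frac hy\big(1+O(\delta+|y|)\big)+\frac{h^2}{y^2}\,O(1). \tag{9}$$
Each $O$ stands for a holomorphic function, so (9) may be differentiated.

Taking $y$ as the independent variable, and using $d\tau_1(X_{\tau_1})=0$, equation (4) becomes
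$$\frac{dx}{dy}=\varepsilon a\,\frac{2\omega^2y\,X_Q-Q_y\,X_{\tau_1}}{2\sqrt Q-\varepsilon a\,d\tau_1(X_Q)}. \tag{10}$$
Here $X_Q$ is computed at fixed $y$. Write $C_{\alpha'}$ for the holonomy of (10) along a path $\alpha'$.

### Step 2. Paths with small holonomy

We choose a small $\eta>0$, then a much smaller $\sigma_0>0$, and then let $h\to0$. In estimates containing a factor $\eta$, the constants do not depend on $\eta$. Define
$$\ell=(h/2)^{1/3},\qquad \kappa(x)=W\big|_{y=\ell},\qquad \mathcal A=\{h/\eta^2\le|y|\le\eta,\ \operatorname{Re}y\ge0\}.$$
The point $\ell$ is a critical point of $y^2+h/y$, and $\kappa=\sigma+O(\ell^2)$. In this step assume
$$h/20\le|\kappa|\le\eta^2/2,\qquad \delta\le C(|\kappa|+\sqrt h). \tag{11}$$
Put
$$W_0=\kappa+3\ell^2-y^2-\frac hy=\kappa-(y-\ell)^2\Big(1+\frac{2\ell}y\Big),\qquad \mathsf m=|\kappa|+|y-\ell|^2\Big(1+\frac\ell{|y|}\Big).$$

We have $W=W_0+O(\eta\,\mathsf m)$ on $\mathcal A$. For $|y|\le\ell/2$ this follows directly from (9), because there $\mathsf m\ge ch/|y|$. For $|y|\ge\ell/2$, integrate the derivative of (9) from $\ell$ to $y$. With $t=|y-\ell|$, this gives
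$$|W-W_0|\le C(\delta+\ell^2+t^2)(\ell+t)\,t\le C\eta(|\kappa|+t^2),$$
since $\delta+\ell^2\le C|\kappa|^{1/2}$.

Call a path in $\mathcal A$ *admissible* if it consists of a bounded number of segments and circular arcs and satisfies $|W_0|\ge c_0\mathsf m$, where $c_0$ is a small absolute constant. On such a path, the right side of (10) is at most $Ch(|y|+h|y|^{-2})/\sqrt{\mathsf m}$. This is bounded by
$$Ch\Big(1+\frac{\ell}{\sqrt h+|y-\ell|}\Big)\quad\text{if }|y|\ge\ell/2,\qquad Ch\,\frac{\sqrt h}{|y|^{3/2}}\quad\text{if }|y|\le\ell/2 .$$
Both bounds integrate to $O(\eta h)$. A displacement of this size changes $\kappa$ by $O(\eta|\kappa|)$, so the bounds persist along the solution. Thus the holonomy along an admissible path exists, and
$$C_{\alpha'}(x)=x+O(\eta h). \tag{12}$$

The following paths are admissible.

1. *For $|\arg\kappa|\le3\pi/4$: the path $\alpha$* from $i\eta$ to $-i\eta$, made of the chord $\operatorname{Re}y=\ell$ and two short arcs of $|y|=\eta$. At $y=\ell+it$ we have $W_0=\kappa+t^2(1+2\ell/y)$, and $1+2\ell/y$ lies on the circle of centre $2$ and radius $1$. Its argument is therefore at most $\pi/6$ in absolute value.

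2. *For $|\arg\kappa|\le\pi/4$: the left and right parts $\alpha_L,\alpha_R$ of $\partial\mathcal A$*, both run from $i\eta$ to $-i\eta$. At $y=it$ we have $W_0=\kappa+3\ell^2+t^2+ih/t$. On the two semicircles, $y^2$ or $h/y$ dominates.

3. *For $\kappa=\frac h8e^{i\psi}$: the diameter of the disc $|y-\ell|\le\sqrt h$ in the direction $ie^{i\psi/2}$, and paths in $\mathcal A$ avoiding the interior of this disc.* On the diameter, $W_0=e^{i\psi}\big(h/8+(3+o(1))|y-\ell|^2\big)$. Outside the disc, $|W_0-\kappa|\ge h$.

### Step 3. Reaching $\kappa=0$ from both sides

By (A1), we can follow $[0,s_*)$ regularly until $s$ is close to $s_*$. There $\sigma$ is a coordinate on the line $\Lambda_0$. The function $Q_0$ has two small zeros $\pm y_1$, with $y_1^2\approx\sigma$, and the lasso about $\tau_*$ encircles one of them, $y_1$.

Let $s$ turn about $s_*$, dragging the lasso, until $y_1$ is nearly positive. Then let $s$ vary in the simply connected set
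$$\mathcal C=\{\sigma_0/2\le|\sigma|\le2\sigma_0,\ |\arg\sigma|\le3\pi/4\}.$$
All these paths are regular. By Lemma 4, each integral $F$ is holomorphic and $M$-invariant in a tube over $\mathcal C$.

The head of the lasso can be taken to be $\alpha$ followed by $\alpha_R^{-1}$. The part of $\gamma$ other than $\alpha$ can be kept fixed and away from all singularities. Therefore
$$M=B_2\circ C_\alpha\circ B_1,$$
where $B_1,B_2=\mathrm{id}+O(\varepsilon)$ are holomorphic in $(x,\rho,\varepsilon)$ on a full neighbourhood of $(x_*,0,0)$.

At first order in $\varepsilon$, the path $\alpha$ contributes nothing. Indeed, for $\varepsilon=0$ it can be moved to $[i\eta,-i\eta]$, which projects to a segment of the $\tau$-plane traversed back and forth. Hence
$$B_1\circ B_2=\phi^\varepsilon+O(\varepsilon^2). \tag{13}$$

Let $\mathcal N$ be the set of $x$ near $x_*$, at distance less than $h$ from the line $\Lambda_\rho$, such that $\operatorname{dist}(\kappa(x),[0,\sigma_0])<h/4$. Put $n=\lfloor\sigma_0/h\rfloor$.

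**Claim.** *The functions*
$$G_+=F\circ M^n\circ B_2,\qquad G_-=F\circ M^{-n}\circ B_1^{-1}$$
*are defined and holomorphic on all of $\mathcal N$, including where $\kappa=0$.*

We treat $G_+$, the other case being symmetric. Write $M^nB_2=B_2(C_\alpha B_1B_2)^n$. By (12), (13) and induction, at the $m$-th application of $C_\alpha$ the value of $\kappa$ is
$$\kappa_m=\kappa(x)+imh+O(\eta mh),$$
and the point has moved by $O(mh)$. So $|\kappa_m|\ge mh/2$, $|\arg\kappa_m|\le2\pi/3$, and (11) holds. All the iterates therefore exist. It remains to show that the last one lies in the tube, whose width is only of order $|\rho|\asymp\sqrt h$.

If $|\kappa_m|\ge h^{3/5}$, we can improve (12). Freeze the point, $\rho$ and $\alpha$, and let $\varepsilon$ vary in the complex disc $|\varepsilon|\le c\,\ell|\kappa_m|$. This disc contains the actual value of $\varepsilon$. On $\alpha$, the function $W$ changes by $O(c|\kappa_m|)$, so (10) gives $C_\alpha-\mathrm{id}=O(\varepsilon)$ throughout the disc. Since $\operatorname{Re}y_1\gg\ell$, the first-order term vanishes as above. The Schwarz lemma now gives
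$$C_\alpha-\mathrm{id}=O\big(h^2/(\ell|\kappa_m|)\big)=O(\ell^2/m).$$
There are at most $2h^{-2/5}$ other steps, and each contributes $O(h)$. The total deviation from the flow $\phi^s$ is therefore
$$O\big(h^{3/5}+h^{2/3}\log(1/h)\big)=o(\sqrt h).$$
Since $\kappa_n$ is within $O(\eta\sigma_0)$ of $[0,\sigma_0]+i\sigma_0$, the last point lies in the tube over $\mathcal C$. This proves the claim.

When $\kappa(x)$ is near $\sigma_0$, both entire orbit segments lie in the tube over $\mathcal C$. Invariance under $M$ then gives
$$G_+=F\circ B_2,\qquad G_-=F\circ B_1^{-1},\qquad G_+\circ C_\alpha=G_-. \tag{14}$$

### Step 4. Going around $\kappa=0$

Fix $h$, and continue the last identity in (14) along the line $\Lambda_\rho$. Let $\kappa$ decrease from $\sigma_0$ to $h/8$, go once around the circle $|\kappa|=h/8$, and return to $\sigma_0$. We deform the path of integration through admissible paths, as follows.

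On the way down, keep $\alpha$. On the circle, rotate the middle diameter as in item 3 of Step 2, joining its ends to the rest of $\alpha$ by arcs of $|y-\ell|=\sqrt h$. After the full turn of $\kappa$, the path runs down the left semicircle, up the diameter, and down the right semicircle. Now enlarge these semicircles through the boundaries of $\mathcal A\cap\{|y-\ell|\le t\}$, with $t$ increasing. The path becomes
$$\tilde\alpha:\quad \alpha_L,\ \text{then }\alpha^{-1},\ \text{then }\alpha_R .$$
It stays admissible while $\kappa$ returns to $\sigma_0$.

By (12), the endpoint of the solution always lies in $\mathcal N$, where $G_\pm$ are single-valued. We obtain $G_+\circ C_{\tilde\alpha}=G_-$. By (14), this says
$$F\circ\tilde M=F,\qquad \tilde M=B_2\circ C_{\tilde\alpha}\circ B_1. \tag{15}$$
Let $s_0\in\mathcal C$ correspond to $\sigma=\sigma_0$. The map $\tilde M$ is defined on a neighbourhood $\mathcal V$ of $\Lambda_0(s_0)$ that does not depend on $h$. By the identity theorem, (15) holds in a tube near $s_0$.

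The integrable bounds of Step 2 are uniform on $\mathcal V$. By Cauchy's estimates they also hold for derivatives in $x$, after shrinking $\mathcal V$. Hence
$$\tilde M=\mathrm{id}+\varepsilon X_{\tilde I}+O(\varepsilon^2),$$
where $\tilde I$ is the integral of $a\sqrt Q\,d\tau$ over the modified loop. Since $Q$ is bounded on $\mathcal A$, dominated convergence gives the limit of $\tilde I$ as $h\to0$.

To compute it, put $S=\int_{y=i\eta}^{y=0}\sqrt{Q_0}\,d\tau$. The final branch of $\sqrt Q$ is the same along $\tilde\alpha$ as along $\alpha$, because the deformation was continuous. The path $\alpha_R$ passes on the other side of $y_1$ from $\alpha$, and so reverses that branch. Therefore $\alpha_L$ reverses it too, and in the limit this reversal occurs at $y=0$.

The three pieces of $\tilde\alpha$ thus contribute $2S$, $0$ and $-(2S+2I_1)$, while $\alpha$ contributes $0$. So $\tilde I\to I-2I_1$, and $F$ is preserved by
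$$M^{-1}\circ\tilde M=\mathrm{id}-2\varepsilon\,(X_{I_1}+o(1)).$$

### Step 5. Going around $\rho=0$

Fix $\eta'\ll\sigma_0$. Move the middle part $\alpha^{-1}$ of $\tilde\alpha$ to $\operatorname{Re}y=\eta'$, and let $\alpha_0$ be the part of $\alpha_L$ in $|y|\le\eta'$. The holonomies along all parts other than $\alpha_0$ are holomorphic in $\rho$ at $0$.

Rotate $\varepsilon$ and $\alpha_0$ through the same angle, joining the ends of $\alpha_0$ to the rest of the path along $|y|=\eta'$. The ratio $\varepsilon/y$ is unchanged. By (8), $W$ changes on $\alpha_0$ by only $O(\eta'+|\rho|)$, whereas $|W|\ge c\sigma_0$. So the holonomy remains defined on $\mathcal V$ and equal to $\mathrm{id}+O(\varepsilon)$.

Continue (15) in this way until $\rho$ has made one turn, so that $\varepsilon$ has made two. The function $F$ is single-valued in $\rho$. It is therefore preserved by the map $\hat M$ obtained from $\tilde M$ by replacing $C_{\alpha_0}$ with
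$$\Gamma_-^{-2}\circ C_{\alpha_0}\circ\Gamma_+^{2}.$$
Here $\Gamma_\pm$ are the holonomies around $|y|=\eta'$ based at $\pm i\eta'$. By Step 4, they are taken on opposite branches of $\sqrt Q$.

To compute them, regard $\mu=\varepsilon m_j$ and the coefficient of the thrust as independent parameters. The circle $|y|=\eta'$ is a double loop about $\tau_1$. The holonomy $K(\mu)$ of (2) along a single loop is the identity when $\mu=0$. That loop reverses the sign of $R$, or equivalently of $\mu$. So the double loop has holonomy
$$K(-\mu)\circ K(\mu)=\mathrm{id}+O(\mu^2).$$
Consequently, the terms of $\Gamma_\pm$ of order at least two in the thrust are $O(\varepsilon^4)$.

The term of order one is $\varepsilon$ times the Hamiltonian field of $\oint a\sqrt Q\,d\tau$. By (8),
$$\sqrt Q=\sqrt{Q_0}+\frac{\varepsilon\,P_\tau\cdot\mathcal U}{\omega y\sqrt{Q_0}}+\frac{\varepsilon^2\big(\mathcal U^2Q_0-(P_\tau\cdot\mathcal U)^2\big)}{2\omega^2y^2\,Q_0^{3/2}}+O(\varepsilon^3).$$
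After multiplication by $a\,d\tau=2a\omega^2y\,dy$, the first two terms are holomorphic in the disc. For the third, use (8) and the fact that $r^2=0$ at the collision. The residue theorem gives
$$\oint a\sqrt Q\,d\tau=-\pi i\,m_j^2\varepsilon^2\,(I_2+o(1)).$$
Thus $\Gamma_\pm=\mathrm{id}\mp\pi im_j^2\varepsilon^3(X_{I_2}+o(1))$. All other factors of $\hat M$ have derivative $\mathrm{id}+O(\varepsilon)$. Hence $F$ is preserved by
$$\tilde M^{-1}\circ\hat M=\mathrm{id}-4\pi i\,m_j^2\varepsilon^3\,(X_{I_2}+o(1)).$$
This proves Proposition 6. ∎

## 5. Proof of Theorem 1

From now on $\rho=0$. Given a body $j$, put
$$Y=\frac{q+\tau_0w-c_j(0)}{\Delta^2},\qquad V=\frac w\Delta,\qquad T=\frac{\tau-\tau_0}\Delta,\qquad \lambda=\pi is .$$
Take components in the frame $e_1,e_2$ of (3), completed by $e_3=e_1\times e_2$ if $d=3$. The frame, together with $\tau_0,\beta,\Delta,Y_i,V_i$, gives coordinates on $x$-space. At $\Lambda_0(0)$ we have $V=0$.

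By (6), $r^2\circ\phi^s=\Delta^4Z$ and $(r\cdot P_\tau)\circ\phi^s=\beta\Delta^3D$, where
$$\begin{aligned}
Z&=\big(Y+TV+\lambda(e_1+2Te_2)\big)^2\\
&=Y^2+2T\,Y\!\cdot\!V+T^2V^2+2\lambda\big(Y_1+T(2Y_2+V_1)+2T^2V_2\big)+\lambda^2(1+4T^2),\\
D&=Y_2+T(Y_1+V_2+3\lambda)+T^2V_1 .
\end{aligned}$$

**Lemma 7.** *Over any nonempty open set of switching points at time $0$, there is a nonempty open set of base points with the following property. If $d=2$, every body is accessible. If $d=3$, the body nearest to $q$ is accessible and has $Y_3\ne0$.*

*Proof.* Start with $\tau_0=0$ and $\Delta=1$. The segments in (A1) are then $T=i\psi$, $-1\le\psi\le1$. With $\zeta_j=Y_1+iY_2$,
$$\Theta_j=\big(\zeta_j+\lambda(1-2\psi)\big)\big(\bar\zeta_j+\lambda(1+2\psi)\big)+Y_3^2,$$
where the last term is absent if $d=2$.

*The case $d=2$.* For generic $q$ and $b$, no $\zeta_m/\zeta_j$ with $m\ne j$ is real, and no $\bar\zeta_m/\zeta_j$ is real. Take $\lambda=t\zeta_j$, $0\le t\le1$. Among the factors of all the $\Theta_m$, only $\zeta_j(1+t(1-2\psi))$ can vanish, and it does so only at $t=\psi=1$. There (A2) holds, and $D=i(\bar\zeta_j+3\zeta_j)\ne0$ gives (A3).

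*The case $d=3$.* Choose $q$ with a unique nearest body $j$. Choose $b$ and $P$ so that, for this body, $Y_3=0$ and $Y_1Y_2\ne0$. Take $\lambda=-t\zeta_j/3$, $0\le t\le1$. Then $\Theta_j$ vanishes only at $t=1$, $\psi=-1$, and (A2) holds there.

For another body, put $u=q-c_m(0)$ and write $\lambda(e_1+2i\psi e_2)=u'+iu''$ with $u',u''$ real. If $\Theta_m=0$, then $u+u'$ is orthogonal to $u''$ and has the same length. This would give
$$|u|^2\le|u'|^2+|u''|^2+2|u'\wedge u''|=|\lambda|^2(1+2|\psi|)^2\le|\zeta_j|^2,$$
contrary to the choice of $j$. So (A1) holds.

*Perturbation.* In both cases, the derivatives of $\Theta_j$ in $t$ and in $|\psi|$ at its zero have a positive ratio. Perturb the base point and adjust $s_*$ by the implicit function theorem. The ratio stays near the positive axis, so no new zero appears near that corner of the parameter rectangle. By compactness none appears elsewhere. Thus (A1) and (A2) persist, as does (A3) when $d=2$.

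For $d=3$, perturb so that $Y_3\ne0$. At $T=-i$ we have
$$Z=(\zeta_j+3\lambda)(\bar\zeta_j-\lambda)+Y_3^2,\qquad D=-i(\zeta_j+3\lambda).$$
So $Z=0$ implies $D\ne0$, which is (A3). ∎

**Lemma 8.** *Let $\xi_0$ be generic and body $j$ accessible, with $Y_3\ne0$ if $d=3$. Then $E_0$ is contained in*
$$S_j=\big\{(\delta q,\delta w,\delta P,\delta b)=\big(\Omega(q-c_j(0)),\ 0,\ \Omega P+\vartheta b,\ \Omega b\big):\ \Omega\in\mathfrak{so}(d,\mathbb C),\ \vartheta\in\mathbb C\big\}.$$

*Proof.* Let $\theta\in E_0$ be real, and let it act as a derivation. The space $S_j$ consists of the variations of the frame and of $\tau_0$. So we must show that $\theta$ annihilates $\beta,\Delta,Y_i,V_i$.

Apply Lemma 5 to $M$ and to the two maps of Proposition 6. It shows that $\theta$ annihilates $I=\pi i\beta\Delta^2$ and, for all $s$ near $s_0$, the functions
$$I_1\circ\phi^s=\pm\beta\Delta^2\int_{T_1}^{\pm i}\sqrt{1+T^2}\,dT,\qquad
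I_2\circ\phi^s=\pm\frac{32\,\beta\Delta^2}{\Delta^8}\,\frac{D^4}{Z_T^5\,(1+T^2)^{3/2}}\bigg|_{T=T_1}.$$
Here $T=T_1(\lambda)$ is a branch of the curve $Z=0$. It is nonconstant, and $Z_T$, $D$ and $1+T^2$ do not vanish on it. The first formula gives $\theta T_1=0$. So the polynomial $\theta Z$ vanishes on the branch.

*The case $d=2$.* Here $Z$ is the product of the two factors
$$(Y_1\pm iY_2)+T(V_1\pm iV_2)+\lambda(1\pm2iT),$$
and exactly one of them vanishes on the branch. Since $T_1$ is nonconstant, $\theta$ annihilates the corresponding $Y_1\pm iY_2$ and $V_1\pm iV_2$. Since $\theta$ is real, it annihilates all $Y_i$ and $V_i$. The formula for $I_2$ now gives $\theta\Delta=0$, and then $\theta I=0$ gives $\theta\beta=0$.

*The case $d=3$.* At $V=0$, the discriminant of $Z$ as a polynomial in $\lambda$ is
$$-4\big((Y_2-2TY_1)^2+Y_3^2(1+4T^2)\big).$$
It has two simple zeros, so $\lambda$ is not a rational function of $T$ on the branch. Hence a polynomial of degree at most one in $\lambda$ that vanishes on the branch is identically zero.

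This applies to $\theta Z$. Therefore $\theta$ annihilates
$$Y^2,\qquad Y\cdot V,\qquad Y_1,\qquad 2Y_2+V_1,\qquad V_2 .$$
It follows that $\theta Z_T=0$ and $\theta D=(1-2T^2)\,\theta Y_2$. The logarithmic derivative of the formula for $I_2$ gives, on the branch,
$$2\,\frac{\theta\Delta}\Delta\,\big(Y_2+T(Y_1+3\lambda)\big)=(1-2T^2)\,\theta Y_2 .$$
This relation also has degree at most one in $\lambda$, so it holds identically. Thus $\theta\Delta=\theta Y_2=0$, and so $\theta V_1=\theta\beta=0$. Finally, since $Y_3\ne0$, the relations $\theta(Y^2)=\theta(Y\cdot V)=0$ give $\theta Y_3=\theta V_3=0$. ∎

**End of the proof.** Choose a generic base point in the open set of Lemma 7. Then
$$k=\dim E_0\le\dim S_j=1+\tfrac12d(d-1),$$
which is $2$ for $d=2$ and $4$ for $d=3$.

Because $P\wedge b\ne0$, the components $(\delta P,\delta b)$ of a vector in $S_j$ determine $(\Omega,\vartheta)$. A vector in $S_j\cap S_m$ therefore satisfies
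$$\Omega\,(c_j(0)-c_m(0))=0. \tag{16}$$
If $d=2$ and $N\ge2$, all bodies are accessible and (16) forces $\Omega=0$. So $k\le1$, which completes (a).

Finally, let $d=3$ and let $U$ be the whole extended phase space. The set of all base points is connected. By Proposition 3, the leading coefficient in $\rho$ of $X_{F_1}\wedge\dots\wedge X_{F_k}$ is real-analytic on this set, and it represents $E_0$ wherever it is nonzero.

For each $j$, Lemmas 7 and 8 give $E_0\subset S_j$ on a dense subset of an open set of base points for which body $j$ is nearest. The inclusion is an analytic condition, so it holds wherever the leading coefficient is nonzero. Hence $E_0\subset\bigcap_jS_j$.

By (16), this intersection has dimension at most two if $N\ge2$. It has dimension one if the bodies are not collinear at time $0$, which was arbitrary. This completes (b). ∎
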